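\documentclass[prb,aps,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\asi{{\it a}-Si}
\def\cN{\mathcal N}
\def\cM{\mathcal M}

\begin{document}

\title{Exactly defect-free isotropic networks of unlimited size for
amorphous silicon: A constructive approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a construction of infinite tetrahedral networks that have no
coordination defects and no long-range order. The best existing models of
amorphous silicon, whether obtained from diffraction data, bond switching or
machine-learned potentials, are periodic cells. We prove that there are
connected, statistically isotropic networks with purely diffuse diffraction
in which every atom has exactly four neighbors, every bond is between 2.09
and 2.68~\AA\ long, every bond angle is between $83^\circ$ and $143^\circ$,
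and unbonded atoms are at least 3.12~\AA\ apart. Their root-mean-square
bond-angle deviation can be made arbitrarily small, in which case they are
polycrystalline at short distances. More generally, the construction
reproduces, to any accuracy, the local structure and tight-binding density of
states of any cell obtained from diamond by bond switches and relaxations.
The distortions then stay within the bounds above or those met in preparing
the cell, whichever are wider. Weighted mixtures of such cells, fitted to
experimental data, are realized in a single network. The results are
analytical.
\end{abstract}
\maketitle

\section{Introduction}

Amorphous silicon (\asi) is a working material of solar cells and thin-film
electronics, where its performance is limited by dangling and floating bonds.
Its ideal structure is the continuous random network
(CRN),\cite{zachariasen} which is four-fold coordinated, nearly tetrahedral,
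isotropic and free of long-range order. The standard route to such models is
the bond-switching algorithm of Wooten, Winer and Weaire
(WWW),\cite{www,dtw} whose later versions reach a bond-angle deviation of
$9.2^\circ$ and sizes of $10^5$ atoms.\cite{bm,vink,hejna} Molecular dynamics
with machine-learned potentials (ML-MD) gives fewer than 2\%
defects.\cite{deringer} The information-driven inverse approach (INDIA) of
Limbu, Atta-Fynn and Biswas\cite{india} combines diffraction data with
constraints and a total energy, and gives 98.3--99.6\% four-fold coordination
for up to 1024 atoms. Defect-free cells of 216 atoms have since been obtained
by constraint Monte Carlo (CMC19),\cite{cmc} by activation and relaxation
(ARTn),\cite{zongo} and by ML-MD.\cite{rosset} Such outcomes are rare: in the
library of Ref.~\onlinecite{rosset}, four of 782 cells of that size were
defect-free, and none of 512 or 1000 atoms.

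Each of these models, repeated through space, is a crystal with a large unit
cell. To our knowledge, it has not been proved that an infinite network can
meet all the requirements of a CRN at once. Joining rotated copies of a cell
leaves broken bonds at the seams. Bending a periodic model does not make it
isotropic, because a small strain keeps the local orientation close, in mean
square, to a single rotation.\cite{fjm} In the following, we construct such
networks. We first show that diamond can be turned into its twin without ever
creating a defect, and then lay out a long sequence of such changes in space.

The construction draws on several known ideas. Reconstructed partial
dislocations and kinks in silicon have been studied
numerically,\cite{nunes} and twinning by three partials with no net shear is
known in metals.\cite{wu} Dense groups of rotations give isotropy in the
tilings of Conway and Radin.\cite{conway} Cutting a higher-dimensional
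structure along a rough surface is the basis of random
tilings,\cite{henley} and the resulting random process is a skew product
of the kind studied by Kalikow.\cite{kalikow}

The paper is organized as follows. Section~II describes the construction.
Section~III states and proves its structural, diffraction and electronic
properties, and discusses its limits. Section~IV gives the conclusions.

\section{Theoretical Method}

A network is a set of atoms with a list of bonds. Given a tolerance
$\tau=(r_-,r_+,r_0,\theta_-,\theta_+)$ with $r_-,r_0>0$, we call a network
\emph{admissible} if it is connected, every atom has four bonds, all bond
lengths lie in $[r_-,r_+]$, all bond angles lie in $[\theta_-,\theta_+]$, and
unbonded atoms are at least $r_0$ apart. If $r_0>r_+$, we call $\tau$
\emph{geometric}. The coordination is then exactly four for any distance
cutoff between $r_+$ and $r_0$. Let $D$ be the diamond crystal with bond
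length $d$ and an atom at the origin. Our basic tolerance is the geometric one
\begin{equation}
\tau_0=\left(\sqrt{\tfrac{43}{54}}\,d,\ \sqrt{\tfrac{70}{54}}\,d,\
\tfrac43 d,\ 83.6^\circ,\ 142.6^\circ\right).
\end{equation}

We use two kinds of \emph{move} between networks that are periodic under a
finite-index sublattice $\Gamma$ of the translation lattice of $D$.

A \emph{deformation} is a $\Gamma$-periodic motion of the atoms, with bounded
speed and fixed bonds, through admissible networks.

A \emph{switch} is a family of admissible networks $\cN_\Omega$ on the same
labeled atoms, one for every subset $\Omega\subset\Gamma$. Translating
$\Omega$ by a vector of $\Gamma$ translates the network. The position and
bonds of an atom depend only on the part of $\Omega$ within a fixed distance
$b$ of its position in $\cN_\emptyset$. The switch leads from
$\cN_\emptyset$ to $\cN_\Gamma$.

Both kinds of move can be reversed. A periodic cell is \emph{reachable} if
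finitely many moves lead to it from $D$. A WWW transposition replaces the
bonds $AB$ and $CD$ of a chain $ABCD$ by $AC$ and $BD$, which keeps the chain
connected. It is a switch, with $\Omega$ the set of periodic images in which
it is performed. The subsequent relaxation is a deformation. Hence every WWW
model grown from the crystal is reachable, for a tolerance wide enough to
contain its finite run. Changes of volume are removed by rescaling the run to
its final box.

Let $J$ be the half-turn about the $[111]$ axis, so that $JD$ is the twin of
$D$.

\begin{lemma}\label{twin}
With the tolerance $\tau_0$, six moves lead from $D$ to a translate of $JD$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Take $Z$ along $[111]$, and scale the axes so that
$(X,Y,Z)$ has squared length $X^2+3Y^2+6Z^2$ in units of $d^2/54$. Diamond is
a stack of bilayers with a lower level at $Z=4k$ and an upper level at
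$Z=4k+1$, joined by vertical bonds $(0,0,3)$, which we call pillars. Each
level is a translate of the triangular lattice $\Lambda$ generated by
$(12,0,0)$ and $(6,6,0)$. An ideal bilayer has sign $+$ if the bonds from a
lower atom are $(0,4,1)$ and $(\pm6,-2,1)$, and sign $-$ if their $Y$
components are reversed. All signs are $+$ in $D$ and $-$ in $JD$.

\emph{One active bilayer.} Label the atoms of one bilayer by
$(i,j)\in\mathbb Z^2$ and give them the anchors $(X,Y)=(6i,6j)$. An atom is on
the lower level if $i+j$ is even and on the upper level otherwise. The two
adjacent bilayers are ideal, of either sign, and the far end of each pillar
lies vertically above or below the anchor.

Group the atoms into dominoes $[m,j]=\{(2m,j),(2m+1,j)\}$, and choose a set
$W$ of \emph{flipped} dominoes. In an unflipped domino the lower atom carries
an arrow toward $+Y$ and the upper atom an arrow toward $-Y$. In a flipped
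domino the arrows are reversed. Each atom has four bonds: its pillar, bonds to
its row neighbors $(i\pm1,j)$, and one \emph{link}. The link joins the $+Y$
atom of $[m,j]$ to the $-Y$ atom of $[m,j+1]$, and is said to start in row
$j$. If the two dominoes are in the same state, the linked atoms have the same
$i$, and we call the link and its atoms \emph{straight}. Otherwise we call
them \emph{oblique}.

Displace each atom horizontally from its anchor by one sixth of the vector to
the anchor of its link partner. It moves one unit of $Y$ along its arrow and,
if oblique, one unit of $X$ toward its domino mate. With no domino flipped,
this gives an ideal bilayer of sign $+$ with pillars $(0,1,3)$. With all
flipped, it gives an ideal bilayer of sign $-$ with pillars $(0,-1,3)$.

\emph{The flipped sets.} Define a rhombus as the set of dominoes $[m,j]$ with
$\lambda_j\le m<\mu_j$, where
\[
\begin{array}{c|rrrrrrrrrrr}
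j&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\lambda_j&0&-1&-1&-2&-2&-3&-3&-2&-2&-1&-1\\
\mu_j&1&1&2&2&3&3&2&2&1&1&0
\end{array}
\]
Let $W$ be any union of its translates by $4\Lambda$, which is generated by
the shifts $(8,0)$ and $(4,4)$ of $(i,j)$. Rows 4 to 7 each contain at least
four dominoes, so the union of all translates is the whole bilayer. We claim:

(a) row neighbors with opposite arrows are not both oblique;

(b) row neighbors with equal arrows are not both straight.

For (a), a single rhombus has twelve oblique links. Those starting in rows 0,
2, 4 lie on the line $j-i=0$, and those starting in rows 6, 8, 10 on
$j+i=11$. Those starting in rows 1, 3, 5 lie on $j+i=0$, and those starting in
rows 7, 9, 11 on $j-i=13$. Every oblique link of $W$ is an oblique link of one
of the translates, and the translations preserve row parity and $j\pm i$
modulo 8. Two atoms in one row with opposite arrows have links starting in
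rows of opposite parity. If both are oblique, then modulo 8 one has
$j-i\equiv0$ or $j+i\equiv3$, and the other has $j+i\equiv0$ or
$j-i\equiv5$. For row neighbors, both $j+i$ and $j-i$ differ by one. This
excludes all four combinations.

For (b), equal arrows occur only across an end of a run of flipped dominoes.
At a left end they point to row $j+1$ for odd $j$ and to row $j-1$ for even
$j$. At a right end the opposite holds. If both atoms were straight, the row
they point to would have an end of the same kind at the same place. But every
end in $W$ is an end in some translate, and all translates satisfy
$\lambda_j\equiv\lfloor j/2\rfloor$ and $\mu_j\equiv\lceil j/2\rceil$
modulo 2. The relevant parity differs between the two rows, which proves (b).

\begin{table}[t]
\caption{\label{vectors}Possible bonds at an active atom: link $\bm l$,
pillar $\bm p$, bond $\bm m$ to the domino mate, and bond $\bm e$ to the other
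row neighbor. Scalar products are $XX'+3YY'+6ZZ'$, listed in the order of the
alternatives.}
\begin{ruledtabular}
\begin{tabular}{lll}
 & Straight atom & Oblique atom\\ \hline
$\bm l$ & $(0,4,-1)$ & $(4,4,0)$\\
$\bm p$ & $(0,-1,3)$ & $(-1,-1,3)$\\
$\bm m$ & $(6,-2,-1)$ & $(5,-2,-1)$\\
 & $(5,-2,-1)$ & \\
$\bm e$ & $(-6,-2,-1)$ & $(-7,-2,-1)$\\
 & $(-7,-2,-1)$ & $(-7,0,-1)$\\
 & $(-7,0,-1)$ & $(-8,0,-1)$\\ \hline
$\bm l^2;\ \bm p^2$ & $54;\ 57$ & $64;\ 58$\\
$\bm m^2;\ \bm e^2$ & $54,43;\ 54,67,55$ & $43;\ 67,55,70$\\
$\bm l\cdot\bm p;\ \bm l\cdot\bm m;\ \bm p\cdot\bm m$
 & $-30;\ -18;\ -12$ & $-16;\ -4;\ -17$\\
$\bm l\cdot\bm e$ & $-18,-18,6$ & $-52,-28,-32$\\
$\bm p\cdot\bm e$ & $-12,-12,-18$ & $-5,-11,-10$\\
$\bm m\cdot\bm e$ & $-18,-24,-36$ & $-17,-29,-34$\\
 & $-12,-17,-29$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Lengths and angles.} After reflections of the axes, any active atom is
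an upper atom with its arrow toward $+Y$ and its mate toward $+X$. By (a) and
(b), its bonds are among those in Table~\ref{vectors}. The squared lengths lie
between 43 and 70. The extreme cosines are $6/\sqrt{54\cdot55}$ and
$-52/\sqrt{64\cdot67}$, which correspond to $83.68^\circ$ and $142.57^\circ$.
An atom of an adjacent bilayer has three ideal bonds and a pillar tilted by at
most $\arccos\sqrt{54/58}<15.3^\circ$, so its angles also lie in this range.

\emph{Unbonded pairs.} We need squared distances of at least 96. Within the
active bilayer, this holds whenever $|\Delta i|\ge2$, since then
$|\Delta X|\ge10$, and whenever $|\Delta Y|\ge6$. What remains is a $+Y$ atom
in row $j$ and a $-Y$ atom in row $j+1$, with $\Delta Y=4$ and
$|\Delta i|\le1$. If they are not linked, they lie in neighboring domino
columns, and any displacement in $X$ moves them apart. They are not both
straight, since the second atom and the partner of the first would violate
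(b). Thus $|\Delta X|\ge7$, and the squared distance is at least 97.

Within an ideal bilayer, the squared distance is at least 144. Between
bilayers, $|\Delta Z|\ge4$ gives at least 96. If $|\Delta Z|=3$, the active
atom is within horizontal distance 2 of its pillar partner, and so at least 10
from every other atom of that level. Finally, the network is connected through
its rows, links and pillars.

\emph{The six moves.} Make the even bilayers active. For the $n$th of them,
rotate the above construction by $120^\circ n$ about the vertical, and let
$\bm u_n$ be the correspondingly rotated vector $(0,1,0)$. Let $\Gamma$ be
generated by $4\Lambda$ and $(0,0,24)$.

The first move slides the bilayers rigidly, so that the pillars on both sides
of the $n$th active bilayer pass linearly from $(0,0,3)$ to
$(0,0,3)+\bm u_n$. This motion is $\Gamma$-periodic because
$\bm u_0+\bm u_1+\bm u_2=0$. It is admissible by the estimates above for ideal
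bilayers and tilted pillars. The second move is a switch. To each point of
$\Gamma$ we attach one rhombus in each of the three active bilayers of its
period, and we flip the union of the rhombi attached to $\Omega$. The odd
bilayers do not move, and the pillars end as $(0,0,3)-\bm u_n$. The third move
slides the pillars back to the vertical. The even bilayers now have sign $-$.
Repeating the three moves with the odd bilayers active completes the proof.
\end{proof}

We next arrange the moves into a \emph{history}, indexed by a fictitious time
$s\in\mathbb R$. Fix a tolerance $\tau$ at least as wide as $\tau_0$,
reachable cells $\cM_1,\dots,\cM_K$, weights $w_\alpha\ge0$ with sum one, and
a large number $T$. An \emph{episode} starts from $D$. For each $\alpha$, it
goes to $\cM_\alpha$, rests there for a time $w_\alpha T$, and returns to $D$.
It then performs the six moves of Lemma~\ref{twin}, and ends with a rigid
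slide specified below. Each move, and the slide, takes unit time. The duration
is therefore $T+T_0$, with $T_0$ independent of $T$. Let $\Gamma_*$ be the
intersection of the lattices of all the moves.

Let $A_n$, $n\in\mathbb Z$, be independent and uniform among the twelve
rotations about the origin that preserve $D$. Let $O_n$ be the stationary
Markov chain, uniform on $SO(3)$, with
\begin{equation}
O_{n+1}=O_nJA_{n+1}.
\end{equation}
Let $\bm a_n$ be independent and uniform on $\mathbb R^3/\Gamma_*$. The $n$th
episode is placed in space by $\bm x\mapsto O_n(\bm x+\bm a_n)$. Its twinning
moves end in a translate of $O_nJD=O_{n+1}D$, and the next episode starts from
another translate of that crystal. The slide is the shortest translation
between the two, which is bounded and almost surely unique. We concatenate the
episodes and choose the origin of time uniformly within episode 0. The law of
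the history is then invariant under rotations and under translations of space
and time.

Finally, we read the history at different times in different places. Let
$\Pi_1,\Pi_2,\dots$ be Poisson point processes of unit intensity, independent
of one another and of the history. For a small $\kappa>0$, put
\begin{align}
h_n(\bm x)&=\kappa\,2^n\min\{1,\operatorname{dist}(4^{-n}\bm x,\Pi_n)\},\\
h(\bm x)&=\sum_{n\ge1}\,[h_n(\bm x)-h_n(\bm 0)].
\end{align}
The field $h_n$ has Lipschitz constant $\kappa2^{-n}$, so $h$ has Lipschitz
constant $\kappa$.

Define the \emph{snapshot} $\cN(s)$ as the network at time $s$, except
strictly inside a switch. There it is $\cN_\Omega$, where $\Omega$ consists of
the points of the placed lattice at which $h$ exceeds the midpoint time of the
switch. All snapshots are admissible. Let $\bm y_\nu(s)$ be the position of
atom $\nu$ in $\cN(s)$. Let $\bm x_\nu(s)$ be its continuous path, obtained by
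interpolating linearly across each switch. There are constants $v$ and $c$,
independent of $T$ and $\kappa$, such that the speed of $\bm x_\nu$ is at most
$v$ and $|\bm y_\nu-\bm x_\nu|\le c$. For $\kappa v<1$, the equation
\begin{equation}
s_\nu=h(\bm x_\nu(s_\nu))
\end{equation}
has a unique solution, by contraction. Our network $\cN$ gives each atom $\nu$
the position and bonds that it has in $\cN(s_\nu)$.

\section{Results and Discussion}

In this section, we establish the properties of $\cN$ and compare them with
those of existing models (Table~\ref{compare}). The $R$-environment of an atom
means the atoms and bonds within distance $R$ of it, up to rigid motion.

\begin{theorem}
Let $\tau$ be at least as wide as $\tau_0$, let $\cM_\alpha$ be reachable
cells with weights $w_\alpha$, and let $R,\epsilon>0$. For small $\kappa$ and
large $T$, the network $\cN$ has the following properties.

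(i) Every realization is admissible for $\tau$ widened by $\epsilon$, in \AA\
and degrees. In particular, it is connected and every atom has four bonds.

(ii) Its law is invariant under translations and rotations, and is mixing.
Every square-integrable observable of mean zero has an absolutely continuous
spectral measure. In particular, the diffraction pattern is isotropic and has
neither Bragg spots nor sharp rings.

(iii) Its density is within $\epsilon$ of that of the cells. Its distribution
of $R$-environments is within $\epsilon$, in total variation, of
$\sum_\alpha w_\alpha P_\alpha$, where $P_\alpha$ is the distribution in
$\cM_\alpha$.
\end{theorem}

\begin{table}[t]
\caption{\label{compare}Number of atoms $N$, four-fold coordination $C_4$ and
root-mean-square bond-angle deviation $\Delta\theta$. The DTW values are taken
from Ref.~\onlinecite{bm} and the ARTn values from Ref.~\onlinecite{rosset}.
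The last two rows follow from the Theorem, as $\epsilon\to0$. An asterisk
marks coordination counted from the bond list.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model & $N$ & $C_4$ (\%) & $\Delta\theta$ (deg) & Periodic\\ \hline
INDIA\cite{india} & 512 & 99.60 & 11.48 & yes\\
INDIA\cite{india} & 1024 & 98.34 & 11.96 & yes\\
CMC19\cite{cmc} & 216 & 100 & 10.95 & yes\\
ML-MD\cite{rosset} & 216 & 100 & 10.05 & yes\\
ARTn\cite{zongo} & 216 & 100 & 8.84 & yes\\
WWW\cite{bm} & 1000 & 100 & 9.20 & yes\\
WWW (DTW)\cite{dtw} & 4096 & $100^*$ & 10.51 & yes\\ \hline
$\cN$ from DTW & $\infty$ & $100^*$ & $\to10.51$ & no\\
$\cN$ from $D$ & $\infty$ & 100 & $\to0$ & no\\
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the local geometry, which is everywhere close to that of a
single snapshot.

\begin{lemma}\label{slice}
Given $\ell,\delta>0$, the following holds for all sufficiently small
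$\kappa$, uniformly in $T$. Let $\bm z$ be any point and $s=h(\bm z)$. An atom
within $\ell$ of $\bm z$, in either $\cN$ or $\cN(s)$, has the same bonds in
both, and its two positions differ by at most $\delta$. They coincide if $s$
lies in a rest, more than unit time from its ends.
\end{lemma}

\begin{proof}
Either $\bm x_\nu(s_\nu)$ or $\bm x_\nu(s)$ is within $\ell+c$ of $\bm z$. In
both cases $|s_\nu-s|\le\kappa(\ell+c+v|s_\nu-s|)$, so
\begin{equation}
|s_\nu-s|\le\eta=\frac{\kappa(\ell+c)}{1-\kappa v}.
\end{equation}
Between the times $s$ and $s_\nu$, the position $\bm y_\nu$ moves with speed
at most $v$ and the bonds are fixed, except for possible jumps at an endpoint
$s_*$ of a switch. The lattice points that control atom $\nu$ in that switch
lie within $\ell'=\ell+c+v\eta+v+b$ of $\bm z$. At each of them,
$|h-s_*|\le\kappa\ell'+\eta$, which is less than $1/2$ for small $\kappa$.
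Hence none of them is in $\Omega$ if $s_*$ is the start of the switch, and all
are if $s_*$ is its end. In either case atom $\nu$ has no jump at $s_*$. It
remains to choose $\kappa$ so that $v\eta\le\delta$ and $\eta<1$. During a
rest the atoms do not move, which gives the last assertion.
\end{proof}

Apply Lemma~\ref{slice} at each atom, with $\ell$ large and $\delta$ small.
It shows that the bond lists are mutually consistent, that each atom has four
bonds, and that all lengths, angles and unbonded distances obey (i).

For connectedness, note that there is a radius $\varrho$ such that every ball
of that radius contains an atom in every snapshot. There is also a number $M$
such that, in every snapshot, atoms less than $4\varrho$ apart are joined by
at most $M$ bonds. During a deformation, only finitely many such pairs occur
modulo $\Gamma$, and the graph is fixed and connected. For a switch, there are
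again finitely many pairs, and the existence of a given path depends on a
finite part of $\Omega$. Compactness of $\{0,1\}^\Gamma$ then gives a uniform
bound. A slide changes no distances. With $\ell>4\varrho+Mr_+$ and $\delta$
small, these paths persist in $\cN$. Following a chain of overlapping balls
then joins any two atoms, which completes the proof of (i).

We turn to the structure factor and the absence of long-range order. The first
step is to show that the history is ergodic under time translations alone. The
closed subgroup of $SO(3)$ generated by the steps $JA$ contains $J$ and the
tetrahedral rotations. It therefore contains six-fold rotations about four
different $\langle111\rangle$ axes. The proper closed subgroups of $SO(3)$ are
cyclic, dihedral, tetrahedral, octahedral, icosahedral, $SO(2)$ or $O(2)$, and
none has two six-fold axes. So the subgroup is $SO(3)$.

A square-integrable function fixed by the transition operator of the chain is
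fixed by each step, by strict convexity of the norm, and hence is constant.
The chain $O_n$ is thus ergodic. It remains so when joined to the independent,
identically distributed $\bm a_n$. Since the origin of time is uniform within
an episode, the time flow is ergodic as well.

Translating $\cN$ by $-\bm a$ amounts to shifting all the fields $h_n$ by
$\bm a$ and the history by $(\bm a,h(\bm a))$. This preserves the joint law,
because the history is stationary in space and time and independent of the
fields. Rotations preserve it too.

Let $F$ be a bounded function of $h_1,\dots,h_{n_0}$ in a bounded region, and
let $G$ be a square-integrable function of the history with
$\langle G\rangle=0$. A subscript $\bm a$ denotes translation. Let
$\sigma_G(d\bm k\,d\omega)$ be the spectral measure of $G$ for space-time
translations. By time ergodicity, it gives no weight to $\omega=0$. Averaging
first over the history, we obtain
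\begin{align}
\big\langle\overline{FG}\,(FG)_{\bm a}\big\rangle
 &=\int e^{i\bm k\cdot\bm a}\,\phi_\omega(\bm a)\,
   \sigma_G(d\bm k\,d\omega),\label{corr}\\
\phi_\omega(\bm a)&=\big\langle\bar F F_{\bm a}\,
   e^{i\omega h(\bm a)}\big\rangle .
\end{align}
The fields are independent, so $\phi_\omega$ is a product of continuous
positive-definite functions. One of them comes from the first $n_0$ fields and
equals $\langle|F|^2\rangle$ at $\bm a=0$. Each $n>n_0$ contributes a factor
\begin{equation}
\big\langle e^{i\omega[h_n(\bm a)-h_n(\bm 0)]}\big\rangle
 =|c_n|^2+\psi_n(\bm a),
\end{equation}
where $c_n=\langle e^{i\omega h_n(\bm 0)}\rangle$. The covariance $\psi_n$
vanishes for $|\bm a|>2\cdot4^n$. This factor is therefore the Fourier
transform of a probability measure consisting of a point mass $|c_n|^2$ at the
origin and an absolutely continuous part.

Products correspond to convolutions, and convolution with an absolutely
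continuous measure is absolutely continuous. So, for every $n_1$, the singular
part of the measure belonging to $\phi_\omega$ has mass at most
\begin{equation}
\langle|F|^2\rangle\prod_{n_0<n\le n_1}|c_n|^2 .\label{sing}
\end{equation}
The variable $\min\{1,\operatorname{dist}(\bm 0,\Pi_n)\}$ has a point mass
$e^{-4\pi/3}$ at 1 and a density elsewhere. For $\omega\ne0$, the
Riemann--Lebesgue lemma gives $\limsup|c_n|\le e^{-4\pi/3}<1$, and
expression~(\ref{sing}) tends to zero. By Eq.~(\ref{corr}), the spectral
measure of $FG$ is a mixture of translates of absolutely continuous measures,
and is itself absolutely continuous.

The same conclusion holds for $F-\langle F\rangle$, whose covariance has
compact support. These two kinds of function span a dense subspace of the
observables of mean zero. The observables with absolutely continuous spectral
measure form a closed subspace, so it contains them all. Their correlations
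decay at infinity by the Riemann--Lebesgue lemma, which is mixing. Finally,
for a smooth test function $f$ of compact support, the fluctuation of the sum
of $f$ over the atoms has a spectral measure proportional to
$|\hat f(\bm k)|^2$ times the structure factor. The latter is therefore
absolutely continuous and rotation invariant, and (ii) follows.

By the ergodic theorem, isotropy holds in a single realization and not only in
the ensemble. For example, the global bond-orientational order parameters
$Q_l$ vanish almost surely for all $l\ge1$. Statement (ii) also excludes
hidden Bragg peaks in the distribution of any ring or other local motif.

To prove (iii), recall that $h(\bm 0)=0$. With probability at least
$(w_\alpha T-2)/(T+T_0)$, time 0 lies in the rest at $\cM_\alpha$, more than
unit time from its ends. By Lemma~\ref{slice} with $\ell>R+1$, the network
near the origin is then a rotated and uniformly translated copy of
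$\cM_\alpha$. Consider the atoms in the ball of unit volume about the origin
whose environments lie in a set $E$. On this event their expected number is
$\rho P_\alpha(E)$, where $\rho$ is the density of $D$ and of every reachable
cell. The event that none of these cases occurs has probability $O(1/T)$, and
on it the number is bounded by the minimum distance in (i). The expected number
is therefore $\rho\sum_\alpha w_\alpha P_\alpha(E)+O(1/T)$, uniformly in $E$.
This proves (iii) and completes the proof of the Theorem.

The simplest reachable cell is $D$ itself. Taking $\tau=\tau_0$ and
$d=2.35$~\AA\ gives a result that needs no numerical input.

\begin{corollary}
For every sufficiently small $\epsilon>0$, there is a connected, isotropic,
mixing network with purely diffuse diffraction in which every atom has exactly
four neighbors. All bond lengths lie in $[2.09,2.68]$~\AA, all bond angles lie
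in $[83^\circ,143^\circ]$, unbonded atoms are at least $3.12$~\AA\ apart, and
$\Delta\theta\le34^\circ\sqrt\epsilon$.
\end{corollary}

The last bound holds because every angle is within $34^\circ$ of the
tetrahedral value, and at most a fraction $\epsilon$ of the atoms are
distorted at all. Beeman, Tsu and Thorpe\cite{beeman} concluded from
model-building experience that fully bonded amorphous networks cannot have
$\Delta\theta\le6.6^\circ$. The Corollary shows that no positive lower bound
follows from full bonding, isotropy and the absence of long-range order. Any
such bound requires a further restriction on crystalline regions.

For \asi-like local order, one may take the 4096-atom cell of Djordjevi\'c,
Thorpe and Wooten (DTW),\cite{dtw} which was grown from the crystal. By (iii),
$\cN$ inherits the average of every bounded local quantity, with an error that
vanishes with $\epsilon$. This includes the binned pair-correlation function,
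the structure factor computed with a finite real-space window, the bond-angle
distribution, the ring counts and the Stillinger--Weber energy. The result is
an infinite isotropic network with four bonds per atom and a smaller
$\Delta\theta$ than any of the INDIA models of Ref.~\onlinecite{india}.

Experimental information enters through the weights. The binned diffraction
data are linear in the environment distribution, so the best weights
$w_\alpha$ solve a convex least-squares problem. Its minimum is no larger than
the misfit of the best single cell. The Theorem realizes this minimum, to any
accuracy, in one connected network without adding a coordination defect.

Finally, we address the electronic structure. Consider a tight-binding
Hamiltonian with bounded, finite-range matrix elements that are determined by
the local environment and covariant under rigid motions. Each moment of its
density of states is the average of a bounded local quantity, and all the
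spectra lie in a fixed interval. As $R\to\infty$ and $\epsilon\to0$, the
density of states of $\cN$ therefore converges weakly to the weighted density
of states of the cells. In particular, the fraction of states in any closed
interval within their common gap tends to zero.

These results have definite limits. The network of the Corollary is multiply
twinned diamond at short distances, and it does not reproduce the measured
structure factor of \asi. For the DTW cell, coordination is exact in the
bond-list sense used in WWW modeling. Counted by a distance cutoff, its $C_4$
is only shown to approach that of the cell. Exactness for a cutoff follows
whenever the preparation obeys a geometric tolerance. This can be imposed as
an acceptance rule, but we have not shown that the best cells of
Refs.~\onlinecite{bm,zongo,rosset} can be reached under it. The domains in
which $\cN$ repeats a cell are very large, the layers between them are not
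relaxed, and rare gap states in those layers are not excluded. The Theorem
establishes existence and is not an efficient sampling method. No simulations
were performed for this work.

\section{Conclusions}

In this paper, we have constructed infinite tetrahedral networks that are
exactly four-fold coordinated, connected, isotropic and free of long-range
order, with explicit bounds on every bond length and bond angle. The
construction rests on a defect-free path from diamond to its twin and on a
slicing procedure that converts a sequence of structures into a single
network. It removes both the residual defects of the nearly defect-free models
and the periodicity of the defect-free ones. The bond-angle deviation can be
made arbitrarily small, or the local structure can be matched to any mixture
of cells reachable from diamond. Whether the best melt-quenched cells are
reachable within a geometric tolerance remains open; a single finite sequence
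of moves would settle this for a given cell.

\end{document}
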